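\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem 3.1}
\newtheorem*{thmB}{Theorem 8.1}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bh}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\mob}{\operatorname{M\ddot ob}}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\rint}{\operatorname{int}}
\newcommand{\SO}{\operatorname{SO}}

\title[Knots and representations of uniform lattices]{Arbitrary knots of codimension two and representations of uniform hyperbolic lattices}
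\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every nontrivial smooth knot $K\subset S^{m+2}$, $m\ge2$, compounded infinitely often with its mirror image, is the everywhere wild limit set of a convex cocompact representation of a uniform lattice of $\bh^{m+1}$. This removes the ribbon hypothesis from a theorem of Apanasov. The lattice can be found inside any given uniform arithmetic lattice of simplest type, and the limit set can have Hausdorff dimension arbitrarily close to $m$. No mirror images are needed if $K$ has signature zero, in particular if $m\not\equiv3\pmod 4$.
\end{abstract}
\maketitle

\section{Introduction}

A faithful convex cocompact representation of the fundamental group of a closed hyperbolic $(m+1)$-manifold into the M\"obius group of $S^{m+2}$ has an $m$-knot as its limit set. We study which knots arise in this way. The starting point is a theorem of Apanasov \cite[Theorem 3.1]{A1}:

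\smallskip
\emph{Each nontrivial ribbon $m$-knot, $m\ge2$, has an everywhere wild infinite compounding which is the limit set of a discrete faithful representation of some uniform lattice in $\isom\bh^{m+1}$.}
\smallskip

The ribbon hypothesis comes from the method: the lattice is bent along disjoint totally geodesic hypersurfaces, and the knot is assembled from a tree of round balls. Wild 2-knots were also obtained as limit sets by Belegradek \cite{Be} and Hinojosa \cite{Hn}. Boege, Hinojosa and Verjovsky \cite{BHV} start from an arbitrary smooth knot of dimension $m\le5$. Their groups are geometrically finite reflection groups derived from cusped right-angled polyhedra, and are not given as representations of uniform lattices. For recent constructions with limit sets of dimension at most three, see \cite{DLMR}. To ask for a lattice is a real restriction, since a convex cocompact group with limit set $S^3$ need not be virtually isomorphic to one \cite{LM,D}.

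We prove the theorem for all knots in all dimensions. The groups in \cite{A1,BHV} are generated by reflections, so their compoundings contain both $K$ and its mirror image $\bar K$. We can avoid $\bar K$ whenever the signature of $K$ vanishes.

\begin{thmA}
Let $K\subset S^{m+2}$, $m\ge2$, be any nontrivial smooth $m$-knot, let $\Ga_0\subset\isom\bh^{m+1}$ be any uniform arithmetic lattice of simplest type, and let $\alpha>0$. Then some finite index subgroup $\Ga\subset\Ga_0$ has a faithful convex cocompact representation $\rho\colon\Ga\to\mob(m+2)$ whose limit set $K_\infty$ is an infinite compounding of $K\#\bar K$. The knot $K_\infty$ is quasisymmetric and everywhere wild, its Hausdorff dimension is less than $m+\alpha$, and $\rho\Ga$ acts on it ergodically.

If $\sign K=0$, in particular if $m\not\equiv3\pmod4$, the same holds with $K$ in place of $K\#\bar K$.
\end{thmA}

Ribbon knots have signature zero, so this contains the theorem quoted above, which we do not use. We do not decide whether mirror images can be avoided when $\sign K\ne0$. As an application we find components of the variety of convex cocompact representations that ribbon knots do not reach.

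\begin{thmB}
For every $\Ga_0$ as above and every $l$, there is a finite index subgroup $\Ga\subset\Ga_0$ such that $\mathcal T^{m+2}(\Ga)$ has $l$ components whose limit knots are pairwise inequivalent and are not infinite compoundings of any ribbon knot.
\end{thmB}

We bend the lattice along a totally geodesic polyhedral complex with strata of every dimension. Deformations of this kind extend the bending of \cite{JM} and the stamping of \cite{A2}; see \cite{Mo} for branched bending. In Sections 4 and 5 we realize the cone over $K$ by a piecewise isometric map of Euclidean space. The tools are Nash's twists \cite{N} and Brehm's coning operation \cite{Br}; the analogous approximation problem for surfaces was solved in \cite{BZ}. We then add nearly flat cones until the family satisfies a linear condition, which we call being \emph{balanced}. In Section 6 we show that every balanced family supplies the local models for a bending of a finite cover of $\bh^{m+1}/\Ga_0$. This can be viewed as a version of strict hyperbolization \cite{CD} without right angles. Section 7 identifies the limit set.

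\section{Arithmetic lattices and varieties of representations}

Throughout, $n=m+1\ge3$, and $G=\SO^\circ(n+2,1)$ is the group of orientation preserving M\"obius transformations of $S^{m+2}=\partial\bh^{n+2}$. For a torsion-free uniform lattice $\Ga\subset\isom\bh^n$, let $\mathcal T^{m+2}(\Ga)$ be the space of conjugacy classes of faithful convex cocompact representations $\Ga\to G$. By quasiconformal stability \cite{Iz}, the topological type of the embedding of the limit set in $S^{m+2}$ is constant on each component.

Let $k\subset\R$ be a totally real number field. Let $q$ be an anisotropic quadratic form over $k$, of signature $(n,1)$, whose other conjugates are definite. A \emph{uniform arithmetic lattice of simplest type} is a group $\Ga_0$ commensurable with the group of integral isometries of such a form. These lattices exist for all $n$. Passing to a finite index subgroup, we assume that $\Ga_0$ is integral, torsion-free and orientation preserving.

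The word \emph{rational} will mean ``defined over $k$''. Diagonalizing $q$, we write $\R^{n,1}=\R o\oplus V$ with rational orthogonal summands and $o\in\bh^n$. Put $W=V\oplus\R^2$. Then $\bh^{n+2}$ is the hyperboloid in $\R o\oplus W$, and $\Ga_0\subset G$. We identify a subspace $F\subset V$ with the totally geodesic subspace $\bh^n\cap(\R o\oplus F)$. We need two facts.

\begin{itemize}
\item[(F1)] If $F$ is rational, the subgroup $\Ga_F\subset\Ga_0$ fixing $F^\perp\cap V$ pointwise acts cocompactly on $F\subset\bh^n$. This is the compactness criterion for arithmetic groups \cite{WM}.
\item[(F2)] Every convex cocompact subgroup of $\Ga_0$ is an intersection of finite index subgroups (Bergeron--Haglund--Wise \cite{BHW}).
\end{itemize}

A \emph{rational structure} on a Euclidean space is a $k$-structure on which the inner product takes values in $k$. Rational points and rational isometries are then dense. If a sphere with rational centre has one rational point, its rational points are dense.

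We also use the Morse lemma and the local-to-global principle for quasigeodesics \cite{CDP,GH}.

\section{Knotted $m$-spheres and their infinite compoundings}

A \emph{smooth $m$-knot} $K$ is given by a smooth embedding $\kappa\colon S^m\to S^{m+2}$ of oriented spheres, which we take to be the unit spheres of $V$ and $W$. Its normal bundle is trivial. Knots are \emph{equivalent} if they differ by a homeomorphism of $S^{m+2}$ respecting the orientations. By \cite{St} for $m\ge3$ and \cite[\S11.7]{FQ} for $m=2$, the knot $K$ is trivial if and only if its exterior $E(K)$ is homotopy equivalent to a circle.

Reversing both orientations gives the mirror image $\bar K$. Up to homotopy $E(K)$ is a retract of $E(K\#\bar K)$, so $K\#\bar K$ is nontrivial whenever $K$ is. We write $\sign K$ for the signature of a Seifert manifold of $K$. It is zero unless $m\equiv3\pmod4$, and $\sign(K\#\bar K)=0$.

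Following \cite[\S4]{A1}, we call a topologically embedded $m$-sphere $K_\infty$ an \emph{infinite compounding} of $K$ if
\[
K_\infty=\bigcap_jN(K_j),\qquad N(K_{j+1})\subset\rint N(K_j).
\]
Here $K_j$ is a smooth knot equivalent to a connected sum of $l_j\to\infty$ copies of $K$, and $N(K_j)$ is a closed tubular neighborhood. We also require the inclusions $K_\infty\subset N(K_j)$ to be homotopy equivalences. The sphere is \emph{everywhere wild} if it is nowhere locally flat, and \emph{quasisymmetric} if it is a quasisymmetric image of the round sphere. Ergodicity refers to Hausdorff measure in the dimension of the limit set.

\begin{theorem}\label{main}
Let $K\subset S^{m+2}$, $m\ge2$, be any nontrivial smooth $m$-knot, let $\Ga_0\subset\isom\bh^{m+1}$ be any uniform arithmetic lattice of simplest type, and let $\alpha>0$. Then some finite index subgroup $\Ga\subset\Ga_0$ has a faithful convex cocompact representation $\rho\colon\Ga\to\mob(m+2)$ whose limit set $K_\infty$ is an infinite compounding of $K\#\bar K$. The knot $K_\infty$ is quasisymmetric and everywhere wild, its Hausdorff dimension is less than $m+\alpha$, and $\rho\Ga$ acts on it ergodically.

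If $\sign K=0$, the same holds with $K$ in place of $K\#\bar K$.
\end{theorem}

The second assertion, applied to $K\#\bar K$, gives the first. So we assume $\sign K=0$ until the end of Section 7. This assumption enters only through the next lemma, whose argument is classical \cite{MK,HM}.

\begin{lemma}\label{imm}
Let $\kappa$ represent $K$, and let $p_1,p_2$ be distinct points of a flat torus $\T$ covered by $V$. There is an immersion $J\colon\T\setminus\{p_1,p_2\}\to W$ with trivial normal bundle such that $J(p_i+r\theta)=r\kappa(\theta)$ for $\theta\in S^m$ and small $r>0$.
\end{lemma}

\begin{proof}
The derivative of the cone $r\theta\mapsto r\kappa(\theta)$, together with a normal framing, gives a map $S^m\to\operatorname{GL}^+(W)$. Let $\omega\in\pi_m(\SO)$ be its class. If $m\not\equiv3\pmod4$, then $2\omega=0$ by Bott periodicity.

If $n=4j$, push a Seifert manifold $\Sigma$ out of the unit ball so that it continues the cone. Its normal bundle is trivial. Hence the stable tangent bundle of $\Sigma\cup_\kappa D^n$ is pulled back, by a map of degree one, from the bundle over $S^n$ with clutching class $\pm\omega$. The signature is therefore a nonzero multiple of the $j$-th Pontryagin number of that bundle. This number is injective on $\pi_m(\SO)=\Z$, so $\omega=0$.

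In either case $2\omega=0$, so the framed derivatives near $p_1,p_2$ extend to a map $\T\setminus\{p_1,p_2\}\to\operatorname{GL}^+(W)$. The relative form of Hirsch's immersion theorem \cite{Hi} gives $J$.
\end{proof}

The \emph{defect} of an immersion of a Riemannian manifold is the given metric minus the induced one. The immersion is \emph{strictly short} if its defect is positive definite. The following is one stage of Nash's construction \cite{N}.

\begin{lemma}[Nash]\label{nash}
Let $F_0$ be a smooth strictly short immersion of a compact Riemannian $d$-manifold, possibly with boundary, into $\R^{d+2}$ or $S^{d+2}$. For each $\delta>0$ it is regularly homotopic to a smooth strictly short immersion $F_1$ with defect less than $\delta$, such that $|F_1-F_0|<\delta$ and, at each point,
\[
\|DF_1-DF_0\|\le C_d\,\|\text{\rm defect of }F_0\|^{1/2}+\delta .
\]
If $F_0$ is an embedding, $F_1$ can be taken isotopic to it.
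\end{lemma}

Indeed, one writes nearly all of the defect as a finite sum $\sum a_j^2d\psi_j^2$ with small supports, where the number of nonzero terms at a point is bounded in terms of $d$. One then adds, in turn, the normal twists $\lambda_j^{-1}a_j(\nu_1\cos\lambda_j\psi_j+\nu_2\sin\lambda_j\psi_j)$ with $\lambda_j$ large. Each twist is a small section of the current normal bundle, which gives the isotopy.

Finally, suppose that $|D\kappa(v)|\ge|v|/2$ for all $v$. Then there is $\zeta(\kappa)>0$ such that every Lipschitz map $\kappa'\colon S^m\to S^{m+2}$ with
\begin{equation}\label{close}
|\kappa'-\kappa|<2\zeta(\kappa),\qquad\|D\kappa'-D\kappa\|\le1/10
\end{equation}
is a bi-Lipschitz embedding, and is isotopic to $\kappa$ if it is smooth. To see this, use the normalized linear homotopy. Nearby points are kept apart by the second inequality, and distant points by the first.

\section{Basic construction}

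A \emph{folding} is a continuous piecewise affine map from a region of $\R^d$ into $\R^{d+2}$ which is isometric on each cell, with finitely many cells in each compact set. Its \emph{pieces} are the affine isometric embeddings of $\R^d$ with which it agrees on the $d$-cells. The pieces \emph{at} a point are those of the closed cells containing the point. Given rational structures on source and target, a folding is \emph{rational} if its pieces are. Its cells can then be taken rational as well.

Our aim is to join nearby isometric embeddings into one rational folding whose derivative varies little. We start with Brehm's operation \cite{Br} and its version with apex at infinity.

\begin{lemma}\label{brehm}
Let $f$ be a folding, and let $a,b$ be points of the source and the target.

{\rm(a)} Suppose that $g(a)\ne b$ for each piece $g$. Put $\phi_f(X)=|f(X)-b|^2-|X-a|^2$. Consider a continuous family of segments in the domain, one on each ray of an open cone with apex $a$, with $\phi_f>0$ at their inner ends and $\phi_f<0$ at their outer ends. Each segment contains exactly one zero $X$ of $\phi_f$, and
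\[
f^*(a+u(X-a))=b+u(f(X)-b),\qquad u\ge0,
\]
is a folding. Its pieces along the ray through $X$ are among the maps
\begin{equation}\label{star}
g^*=g+\frac{\phi_g}{|b-g(a)|^2}\,(b-g(a)),
\end{equation}
where $g$ is a piece of $f$ at $X$. The map $g^*$ is $g$ followed by the reflection exchanging $g(a)$ and $b$.

{\rm(b)} Suppose instead that $g(a)=b$ and $Dg(e)\ne e'$ for each piece, where $e,e'$ are vectors of equal length. Then $\psi_f(X)=\langle f(X)-b,e'\rangle-\langle X-a,e\rangle$ strictly decreases in the direction $e$. For an open family of segments in that direction on which $\psi_f$ changes sign,
\[
f^*(X+ue)=f(X)+ue',\qquad\psi_f(X)=0,\quad u\in\R,
\]
is a folding. Each of its pieces is a piece $g$ followed by the reflection in the hyperplane through $b$ orthogonal to $e'-Dg(e)$.

In both cases rational data give a rational folding.
\end{lemma}

\begin{proof}
(a) The function $\phi_g=|g-b|^2-|g-g(a)|^2$ is affine and positive at $a$. So its radial derivative is negative at each of its zeros. Hence the zero of $\phi_f$ on a segment is unique, and it depends continuously on the ray. The map $g^*$ sends $a$ to $b$ and agrees with $g$ where $\phi_g=0$. It therefore agrees with $f^*$ on the ray through $X$.

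(b) We have $\psi_g=\langle g-b,e'-Dg(e)\rangle$, with derivative $-\frac12|e'-Dg(e)|^2$ along $e$. The reflection fixes $g(X)$ when $\psi_g(X)=0$, and takes $Dg(e)$ to $e'$.
\end{proof}

We call the zero set of $\phi_f$ or $\psi_f$ the \emph{wall}. Since $f^*=f$ on the wall, we may use $f$ on one side and $f^*$ on the other.

\subsection*{The models}
Let $\nu_1,\nu_2$ be the last two basis vectors of the target, and let $\|x\|=\max|x_i|$. For a small $t>0$ we define foldings $M_p\colon\R^p\to\R^p\oplus\R\nu_1$, $0\le p\le d$. We also define finite sets $\cI_p$ of affine isometric embeddings containing the pieces of $M_p$, and numbers $1=w_0<w_1<\dots<w_d$.

Start with $M_0=0$ and $\cI_0=\{M_0\}$. Define $M_p^-$ on $\{\|x\|\ge w_{p-1}\}$ as follows. On the half-space $\pm x_i\ge w_{p-1}$, it is the product of the translation $x_i\mapsto x_i\mp t^2$ with $M_{p-1}$ in the other variables. Let $\cI_p^-$ consist of the same products with elements of $\cI_{p-1}$. Apply Lemma \ref{brehm}(a) to $M_p^-$, with $a=0$ and $b=th_p\nu_1$, to get a cone $M_p^*$. Let $M_p$ be $M_p^*$ inside the wall and $M_p^-$ outside it. Put $\cI_p=\cI_p^-\cup\{g^*:g\in\cI_p^-\}$.

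\begin{lemma}\label{models}
The numbers $h_p,w_p$ can be chosen independently of $t$ so that, for all small $t$, this construction is well defined and has the following properties.
\begin{enumerate}
\item We have $g(0)\ne b$ for $g\in\cI_p^-$. The function $\phi=\phi_{M_p^-}$ is positive on $\|x\|=w_{p-1}$ and negative on $\|x\|=w_p$.
\item The homogeneous function $H(x)=\langle b-M_p^*(x),\nu_1\rangle$ is positive for $x\ne0$.
\item The derivative of each $g\in\cI_p$ is within $O(t)$ of the inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
Write maps in the form $x\mapsto x+t^2u(x)+tz(x)\nu_1$. We prove by induction, in addition, that the functions $u,z$ of $M_p$ are bounded, and that the affine functions $u_g,z_g$ of each $g\in\cI_p$ have bounded coefficients. All bounds are independent of $t$. This implies (3).

The definitions of $M_p^-$ agree on the intersection of two half-spaces, because $M_{p-1}=M_{p-1}^-$ where the norm is at least $w_{p-1}$. For $M_p^-$ we have
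\[
t^{-2}\phi=(z-h_p)^2+2\langle x,u\rangle+t^2|u|^2 .
\]
Here $x_iu_i=-|x_i|$ when $|x_i|\ge w_{p-1}$, so $\langle x,u\rangle=-\sum|x_i|+O(1)$. Choose $h_p$ larger by at least $1$ than all values of $z$ and all $z_g(0)$, $g\in\cI_p^-$, and so large that $\phi>0$ on $\|x\|=w_{p-1}$. Then choose $w_p$ so that $\phi<0$ on $\|x\|=w_p$. This gives (1) and (2).

In \eqref{star} the denominator is at least $t^2$, and $t^{-2}\phi_g$ has bounded coefficients. Also $b-g(0)=-t^2u_g(0)+t(h_p-z_g(0))\nu_1$. So $g^*$ satisfies the required bounds. So does $M_p$, since it equals $M_p^-$ outside a fixed cube.
\end{proof}

\subsection*{Stability of the models}
Fix $t$. Write $(x,y)\in\R^p\times\R^{d-p}$, and extend the models and the elements of $\cI_p$ by the identity in $y$. We call $\{x=0\}$ the \emph{axis}. Here we regard $M_p^*$ as defined only off the axis.

A sequence of foldings \emph{converges} to $M_p^-$ if, on each compact subset of the domain of $M_p^-$, the foldings are eventually defined, they converge uniformly, and the distances from their pieces to $\cI_p^-$ tend uniformly to $0$. Convergence to $M_p^*$ or $M_p$ is defined in the same way, with $\cI_p$. The number of pieces need not stay bounded. The rational structures may vary along the sequence, but the axis and the coordinate directions of the source are assumed rational. We omit the index of the sequence.

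\begin{lemma}\label{fill}
If rational foldings $f$ converge to $M_p^-$, there are rational foldings $F$ converging to $M_p$ with $F=f$ where $\|x\|\ge w_p$.
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to construct $F$ on $\|y\|\le L$ for a fixed $L$. Choose rational points $a$ on the axis tending to $a_\infty=(0;-2L,\dots,-2L)$, and rational points $b\to M_p(a_\infty)$. The functions $\phi_f$ converge to the function $\phi(x)$ of Lemma \ref{models}. Lemma \ref{brehm}(a) therefore gives rational foldings $f_1\to M_p^*$, all of whose pieces send $a$ to $b$. The wall lies in $w_{p-1}<\|x\|<w_p$.

If $p<d$, these foldings need not be defined near the axis. We correct this one direction at a time, using $\nu_2$. Let $e_i$ be a rational vector in the positive $y_i$-direction, of length between $1$ and $2$. Suppose that we have rational foldings $f_i\to M_p^*$, all of whose pieces send $a$ to $b$ and send $e_1,\dots,e_{i-1}$ to common vectors $e_1',\dots,e_{i-1}'$.

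Choose positive numbers $\beta\to0$ so slowly that the errors in the convergence of $a$, $b$, $f_i$ and the pieces of $f_i$ are $o(\beta^2)$ on each compact set. Fix $\lambda_i>0$. Choose a rational vector $e_i'$ of length $|e_i|$, orthogonal to $e_1',\dots,e_{i-1}'$, with
\[
e_i'=(1-\beta^2/2)\,e_i+|e_i|\,(\beta\nu_2-\lambda_i\beta^2\nu_1)+o(\beta^2).
\]
This is possible because the displayed vector lies within $o(\beta^2)$ of the sphere of admissible vectors, and that sphere contains the rational point $Dg(e_i)$ for any piece $g$.

Apply Lemma \ref{brehm}(b) with $e_i,e_i'$. On compact sets off the axis,
\begin{equation}\label{funnel}
\frac{\psi_{f_i}}{|e_i|\beta^2}\longrightarrow\lambda_iH(x)-\frac{y_i+2L}{2}.
\end{equation}
So the resulting folding $f_{i+1}$ is eventually defined on any given compact set off the axis. The mirrors pass through $b$ and have normals $e_i'-Dg(e_i)=|e_i|\beta\nu_2+O(\beta^2)$. They tend to the hyperplane $\nu_2^\perp$, which contains the images of all elements of $\cI_p$. Hence $f_{i+1}\to M_p^*$. The normals are orthogonal to $e_1',\dots,e_{i-1}'$. So the pieces of $f_{i+1}$ send $a$ to $b$ and $e_l$ to $e_l'$ for all $l\le i$.

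Choose $\lambda_1\ll\lambda_2\ll\cdots$ so that the shells $L/4\le\lambda_iH(x)\le2L$ are disjoint and lie in $\|x\|<w_{p-1}$. By \eqref{funnel}, over $\|y\|\le L$ the function $\psi_{f_i}$ is positive on the outer boundary of the $i$-th shell and negative on its inner boundary. Define $F$ by moving towards the axis. Pass from $f$ to $f_1$ across the first wall. In the $i$-th shell use $f_i$ where $\psi_{f_i}\ge0$, and $f_{i+1}$ where $\psi_{f_i}\le0$.

All pieces of the last folding $f_{d-p+1}$ restrict to the same affine map $A(y)$ on the axis. On a further shell this folding therefore has the form $A(y)+P(x)$, with $P$ positively homogeneous. This formula extends it up to the axis with no new pieces.
\end{proof}

\begin{proposition}\label{grid}
Given $d$ and $\eps>0$, there are $\ell\ge1$, $s\in(0,\eps)$ and $\delta>0$ with the following property, for any rational structures.

Divide $\R^d$ into boxes with sides in $[\ell,2\ell]$ by rational hyperplanes parallel to the coordinate hyperplanes. For each box $c$ of some collection, let $P_c$ be a rational folding of $\R^d$, and let $I_c$ be an isometry of $\R^{d+2}\supset\R^d$. Assume that, on the unit ball about the centre of $c$,
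\begin{itemize}
\item every piece of $P_c$ is $\delta$-close to $I_c$;
\item if $c'$ is the next box in the $i$-th direction, $I_c^{-1}I_{c'}$ is $\delta$-close to the translation $x_i\mapsto x_i-s$.
\end{itemize}
Then there is a rational folding $F$ on the union of the boxes dual to the interior vertices of the collection. It equals $P_c$ near the centre of $c$, and on $c$ the derivatives of its pieces are $\eps$-close to $DI_c|_{\R^d}$. If the data are equivariant for a lattice acting on source and target by rational translations, so is $F$.
\end{proposition}

\begin{proof}
Fix $t$ so that $s=t^2<\eps$ and the bound in Lemma \ref{models}(3) is below $\eps/2$. Put $\ell=4w_d$.

Lemma \ref{fill} has the following equivalent form. To obtain $F$ as close to $M_p$ as prescribed on a given compact set, it suffices that $f$ be close enough to $M_p^-$ on a large enough compact set. The thresholds do not depend on the rational structures. We fix them in the order $p=d,d-1,\dots,1$, and choose $\delta$ last.

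For a face $\tau$ of codimension $p$, use coordinates $(x,y)$ centred at the centre of $\tau$, with $\tau$ in the axis. By hypothesis the target can be normalized so that, for the $2^p$ boxes around $\tau$, the maps $I_c$ are close to the translations $x_i\mapsto x_i\mp s$ of the model.

By induction on $p$ we construct a folding $F_\tau$, close to $M_p$ on the required compact set, which may be much larger than $\tau$. For $p=0$ take $F_c=P_c$. For $p>0$, define $f$ on the half-space $\pm x_i\ge w_{p-1}$ to be $F_{\tau'}$, where $\tau'$ is the adjacent face of codimension $p-1$ on that side. On the intersection of two half-spaces, both definitions equal $F_{\tau''}$ for the same face $\tau''$ of codimension $p-2$. Thus $f$ is well defined and close to $M_p^-$, and Lemma \ref{fill} gives $F_\tau$.

Use $F_v$ on the box dual to the vertex $v$. The maps of two adjacent vertices agree near the common facet, since both equal the map of the edge joining them. Near the centre of $c$ they all equal $P_c$. In the equivariant case, make one choice for each orbit of faces.
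\end{proof}

\section{Balanced families of cones}

A \emph{cone} is a positively homogeneous rational folding $P$ of a vector space. Its pieces are linear, so $|P(x)|=|x|$. It is \emph{$\eps$-flat} if any two of its pieces differ by at most $\eps$ in norm.

A cone $P\colon V\to W$ is \emph{$\eps$-knotted} if some embedding $\kappa$ isotopic to $K$ has the following properties at every $\theta\in S^m$. First, $|P(\theta)-\kappa(\theta)|<\zeta(\kappa)$. Second, the pieces of $P$ at $\theta$ differ by at most $\eps$ from each other and, on $\theta^\perp$, from $D\kappa(\theta)$.

We always take $\eps<1/10$. Cones of both kinds are then bi-Lipschitz embeddings, by \eqref{close} in the knotted case. A rational folding of the whole space is \emph{periodic} if its derivative is invariant under a lattice of rational translations.

\begin{proposition}\label{periodic}
Let $\eps>0$.

{\rm(a)} There is $\delta>0$ such that every $\delta$-flat cone from a space of dimension $d\le n$ to one of dimension $d+2$ is the tangent cone at $0$ of a periodic folding whose tangent cones are all $\eps$-flat.

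{\rm(b)} There is a periodic folding $V\to W$ whose tangent cones are $\eps$-flat, except on two orbits of rational points, where they are $\eps$-knotted.
\end{proposition}

\begin{proof}
(a) Identify the source with its image under one piece of the cone $P$. Take $\ell,s,\delta$ from Proposition \ref{grid} for $\eps/2$. Choose an orthogonal rational basis $v_i$ with lengths in $[\ell,2\ell]$, and rational vectors $v_i'$ close to $v_i-sv_i/|v_i|$. For the box centred at $\sum n_iv_i$, put
\[
P_c(x)=P\Bigl(x-\sum n_iv_i\Bigr)+\sum n_iv_i',
\]
and let $I_c$ be the translation by $\sum n_i(v_i'-v_i)$. Apply Proposition \ref{grid}.

(b) Fix $\eta>0$ small compared with $\eps$. Implied constants depend only on $n$. By Lemma \ref{nash}, $K$ has a strictly short representative $\kappa$ with defect at most $\eta^4$. Let $\nu$ be a unit normal field of $\kappa$ in $S^{m+2}$. Define $c_0>0$ by $c_0^2+\eta^2=1-\eta^4$.

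Let $\T$ be the quotient of $V$ by a rational rectangular lattice. Take $J$ from Lemma \ref{imm}, with $p_1,p_2$ rational. For some $\lambda\in(0,1/2)$, the map $\lambda J$ is strictly short. Rescaling source and target by the same large integer, we may assume that $J$ is conical on arbitrarily large balls about the $p_i$. In these balls replace $\lambda J$ by
\[
F_0(p_i+r\theta)=\chi(r)\kappa(\theta)+h(r)\nu(\theta).
\]
Here $0<\chi'\le c_0$, with $\chi(r)=1+c_0(r-1)$ for $r\le2$ and $\chi(r)=\lambda r$ for large $r$. For a small number $\omega\ll\eta^2$, the function $h$ equals $\eta(r-1)$ for $|r-1|\le2\omega$, vanishes for $r\ge2$, and satisfies $|h|\le3\omega$ and $|h'|\le\eta$.

The radial derivative of $F_0$ has squared length at most $1-\eta^4$. The tangential derivative is $(\chi D\kappa+hD\nu)/r$. So, for small $\omega$, $F_0$ is a strictly short immersion of the complement of the open balls of radius $1-2\omega$ about the $p_i$. Its normal bundle is trivial. On the shells $|r-1|\le2\omega$ its defect is $O(\eta^4)$.

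Take $\ell,s,\delta$ from Proposition \ref{grid} for a number $\eps'\ll\omega\eta^2$. Apply Lemma \ref{nash} to get an immersion $F_1$, uniformly $\eps'$-close to $F_0$, with defect much smaller than $\eps'$ and $\delta/\ell$. On the shells, $DF_1=DF_0+O(\eta^2)$. Choose an orthonormal normal framing of $F_1$.

Divide $\T$ by a fine rational grid with nearly equal sides. Let $I_c$ send the centre $x_c$ to $(1-s/\ell)F_1(x_c)$, and let its derivative be the orthogonal map nearest to the framed derivative of $F_1$ at $x_c$. Let $P_c$ be a rational isometric embedding very close to $I_c|_V$. Rescale by a rational factor so that the sides become slightly larger than $\ell$. If the grid is fine enough, the hypotheses of Proposition \ref{grid} hold.

Scaling back, we obtain a rational folding $F$ outside the balls of radius $1-\omega$. Its tangent cones are $2\eps'$-flat. On the shells $|r-1|\le\omega$ we have $F=F_0+O(\eps')$. Each piece $g$ at a point $p_i+r\theta$ of these shells satisfies
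\[
Dg(\theta)=c_0\kappa+\eta\nu+O(\eta^2),\qquad Dg|_{\theta^\perp}=D\kappa+O(\eta^2).
\]
Consequently $g(p_i)=-\eta\nu(\theta)+O(\eta^2)\ne0$. Moreover,
\[
|F|^2-r^2=-2(1-c_0)(r-1)+O(\omega^2+\eps').
\]
This is positive at $r=1-\omega$ and negative at $r=1+\omega$.

Fill both balls by Lemma \ref{brehm}(a), with $a=p_i$ and $b=0$. The mirrors have normals $\nu(\theta)+O(\eta)$, so $Dg^*=Dg+O(\eta)$. Thus all tangent cones away from the $p_i$ are $O(\eta)$-flat. On the unit sphere, the cones at the $p_i$ are within $O(\omega)$ of $\kappa$. They are $\eps$-knotted if $\omega\ll\zeta(\kappa)$. Lift the resulting map from $\T$ to $V$.
\end{proof}

A \emph{framed cone} is a function $A\colon V\to\SO(W)$, constant on the chambers of a finite arrangement of rational linear hyperplanes, such that $P(x)=A(x)x$ extends to a cone. Values on the hyperplanes are ignored. We call $A$ $\eps$-flat or $\eps$-knotted if $P$ is. The \emph{tangent framed cone} at $x\in V$ is
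\[
T_xA(v)=A(x+uv)\qquad\text{for small }u>0.
\]

A finite formal integer combination $\mu=\sum n_i[A_i]$ is \emph{balanced} if, for every subspace $F\subset V$, the combination $T_x\mu=\sum n_i[T_xA_i]$ is the same for all $x\in F$ outside a finite union of proper subspaces of $F$. Sums of balanced combinations are balanced. A \emph{balanced family} is a finite list of framed cones, with repetitions allowed, whose sum is balanced.

Periodic foldings give balanced combinations, by a form of the Brianchon--Gram identity. Let $E\subset V$ be a rational subspace, possibly zero. Let $Q\colon V\to W$ be the orthogonal product of a rational linear isometry on $E$ and a periodic folding on $E^\perp$. Choose a rational triangulation of the torus covered by $E^\perp$ such that $Q$ is affine over each simplex. For each top simplex, extend $DQ$ to an element of $\SO(W)$. Each simplex $\tau$ then has a tangent framed cone $A_\tau$. It is invariant under translations along $E$ and along $\tau$.

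\begin{lemma}\label{gram}
The combination $\mu=\sum_\tau(-1)^{\dim\tau}[A_\tau]$ is balanced.
\end{lemma}

\begin{proof}
For $x\in E$ we have $T_x\mu=\mu$. It suffices to show that $T_x\mu=0$ for $x\notin E$, and we may assume $0\ne x\in E^\perp$.

We have $T_xA_\tau=A_\sigma$, where $\sigma$ is the simplex whose relative interior one enters on moving from the relative interior of $\tau$ in the direction $x$. Only simplices $\sigma$ parallel to $x$ occur. For such a simplex, with vertices $v_i$, write $x=\sum c_iv_i$ with $\sum c_i=0$. The faces $\tau$ leading to $\sigma$ are obtained by deleting an arbitrary subset of the vertices with $c_i>0$. This set of vertices is nonempty and proper, so the signs $(-1)^{\dim\tau}$ add up to zero.
\end{proof}

\begin{proposition}\label{family}
For each $\eps>0$ there is a balanced family $A_1,\dots,A_N$ in which $A_1$ is $\eps$-knotted and every member is $\eps$-flat or $\eps$-knotted.
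\end{proposition}

\begin{proof}
We first prove the following by induction on $d\le n$. \emph{There is $\delta_d\in(0,\eps]$ such that every $\delta_d$-flat framed cone $A$, invariant under translations along a rational subspace $E$ of codimension at most $d$, belongs to a balanced family of $\eps$-flat framed cones.}

For $d=0$, the function $A$ is constant and forms a balanced family by itself. In general the cone of $A$ is the orthogonal product of a linear isometry on $E$ and a cone on $E^\perp$. Apply Proposition \ref{periodic}(a) to the latter, with $\delta_{d-1}$ in place of $\eps$; this determines $\delta_d$. Choose the triangulation and the extensions so that $0$ is a vertex whose framed cone is $A$.

In the combination of Lemma \ref{gram}, all vertices have positive sign. Each negative term $-[A_\tau]$ has $\dim\tau\ge1$. By induction, $A_\tau$ belongs to a balanced family of $\eps$-flat framed cones. Adding one such family for each negative term cancels that term. What remains is a balanced family containing $A$.

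Now take the folding of Proposition \ref{periodic}(b), with $\delta_n$ in place of $\eps$, and apply Lemma \ref{gram} with $E=0$. Take the knotted points among the vertices. Cancel the negative terms in the same way.
\end{proof}

\section{Bending a lattice along a balanced family}

A cone $P$ preserves norms, so it defines a map $\hat P(x_0,x)=(x_0,P(x))$ from $\bh^n$ to $\bh^{n+2}$. Similarly, a framed cone $A$ defines a function $\hat A(x_0,x)=1\oplus A(x)$ from $\bh^n$ to $G$.

\begin{theorem}\label{bend}
Let $A_1,\dots,A_N$ be a balanced family with cones $P_1,\dots,P_N$, and let $R>0$. There are a finite index subgroup $\Ga\subset\Ga_0$, a representation $\rho\colon\Ga\to G$, and a $\rho$-equivariant map $f\colon\bh^n\to\bh^{n+2}$ with the following properties. Near $o$ we have $f=\hat P_1$. On every ball $B$ of radius $R$,
\begin{equation}\label{local}
f=g\circ\hat P_i\circ\ga^{-1}
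\end{equation}
for some $i$, $g\in G$ and $\ga\in\Ga$, with $B\cap\Ga o\subset\{\ga o\}$.
\end{theorem}

Choose a finite arrangement of rational linear hyperplanes, with intersection $0$, on whose chambers all $A_i$ are constant. Let $\cL$ be the set of its \emph{flats}: all intersections of these hyperplanes, including $V$. We view the flats as totally geodesic subspaces of $\bh^n$ through $o$. The quantity $\sinh d((x_0,x),F)$ is the Euclidean distance from $x$ to $F$. Hence there is $C_0$ such that, for any flats $F_i$ and any $z\in\bh^n$,
\begin{equation}\label{helly}
d\Bigl(z,\bigcap F_i\Bigr)\le\max_id(z,F_i)+C_0 .
\end{equation}

We first find a cover in which translates of flats come close only as they do in the arrangement itself. This is a combination argument of the kind used in \cite{BC}, followed by Scott's use of separability \cite{Sc}.

Let $\cS\subset\cL$ be closed under passing to smaller flats. Suppose that finite index subgroups $\Delta_F\subset\Ga_F$ are given for $F\in\cS$, with $\Delta_E\subset\Delta_F$ when $E\subset F$. Let $\Delta_\cS$ be the group they generate.

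A \emph{plate} of $\cS$ is a pair $(F,\ga\Delta_F)$ with $F\in\cS$ and $\ga\in\Delta_\cS$. Geometric statements about a plate refer to its \emph{support} $\ga F$. Let $X_\cS$ be the union of the supports. A set of plates is \emph{coherent} if their cosets have a common element. We call $\cS$ \emph{$R$-sparse} if the plates meeting any one ball of radius $R$ are coherent. Write $\cS(F)$ for the set of flats contained in $F$. Its group is $\Delta_F$.

\begin{lemma}\label{combine}
For each $R$ there is $R'\ge R$, depending only on $R$ and $\cL$, with the following property. If $\cS(F)$ is $R'$-sparse for every $F\in\cS$, then $\cS$ is $R$-sparse, $X_\cS$ is simply connected and quasiconvex, and $\Delta_\cS$ is convex cocompact.
\end{lemma}

\begin{proof}
A \emph{chain} is a broken geodesic, possibly with segments of length zero, together with a plate containing each segment, such that consecutive plates are coherent. Coherent plates share a point $\ga o$, and the $\Delta_F$ generate $\Delta_\cS$. So any points on any two plates are joined by a chain starting and ending with these plates.

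\emph{Short chains are coherent.} We claim that all plates of a chain of length at most $l$ are coherent if $R'>l+C_0$. Suppose that the first $j$ plates, of types $F_1,\dots,F_j$, have a common element $\ga$. Let $\ga'$ be a common element of the $j$-th and $(j+1)$-st plates, and let $z$ be the break point between them. Put $E=F_1\cap\dots\cap F_j$ and $E'=F_j\cap F_{j+1}$.

The plate $(E',\ga'\Delta_{E'})$ contains $z$. By \eqref{helly}, the plate $(E,\ga\Delta_E)$ passes within $l+C_0$ of $z$. After translation by $\ga^{-1}$, both are plates of $\cS(F_j)$. So they have a common element, and it is common to the first $j+1$ plates. This proves the claim. In particular, the chain lies in a translate of the contractible set $\bigcup_{F\in\cS}F$.

\emph{Nearly shortest chains are quasigeodesics.} Consider a chain whose length is within $1$ of the infimum for its endpoints, its end plates and its homotopy class in $X_\cS$. By the claim and \eqref{helly}, a subchain of length at most $l$ from $y$ to $y'$ can be replaced by a homotopic chain with two segments and length at most $3d(y,y')+2C_0$. So our chain is an $l$-local $(3,2C_0+1)$-quasigeodesic. For large $l$ it is a global quasigeodesic, with constants depending only on $C_0$.

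Hence $X_\cS$ is quasiconvex. By (F1), $\Delta_\cS$ acts on it cocompactly, so $\Delta_\cS$ is convex cocompact. Also, points on two plates at distance at most $2R$ are joined by a chain of length at most $l_1=l_1(R,C_0)$. Take $l\ge|\cL|\,l_1$. Then any two plates meeting an $R$-ball are coherent, so there is at most one of each type. One chain of length at most $l$ therefore uses all of them, and they are coherent.

It follows that $X_\cS$ is a locally finite union of subspaces, and that intersecting plates are coherent. Thus every loop is homotopic to a chain. A nearly shortest such chain has length at most $l_1$, so it is contractible.
\end{proof}

\begin{lemma}\label{sparse}
For each $R$, the groups $\Delta_F$, $F\in\cL$, can be chosen so that $\cL$ is $R$-sparse and, for each $d<n$, the conclusions of Lemma \ref{combine} hold for the set of flats of dimension at most $d$.
\end{lemma}

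\begin{proof}
Put $R_n=R$ and $R_{d-1}=R_d'$. By induction on $d=\dim F$, we choose $\Delta_F$ so that $\cS(F)$ is $R_d$-sparse. For $d=0$ the group is trivial.

Let $\cS$ consist of the proper subflats of $F$. By Lemma \ref{combine}, $\cS$ is $R_d$-sparse and $\Delta_\cS\subset\Ga_F$ is convex cocompact. The elements $\ga\in\Ga_F$ with $d(\ga X_\cS,X_\cS)\le2R_d$ form finitely many double cosets of $\Delta_\cS$. By (F2), some finite index subgroup $\Delta_F\subset\Ga_F$ contains $\Delta_\cS$ and misses the other double cosets in this list.

The plates of $\cS(F)$ of smaller type that meet an $R_d$-ball are then translates, by one element, of plates of $\cS$. So they are coherent. The coset of the only remaining plate is all of $\Delta_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bend}]
Apply Lemma \ref{sparse} with a radius $R^*$ that is large in terms of $R$, $n$ and $C_0$. Let $\Ga_1=\Delta_\cL$, a finite index subgroup of $\Ga_0$.

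The \emph{$d$-skeleton} of $\bh^n$ is the union of the plates of dimension at most $d$. A \emph{stratum} is a component of the $d$-skeleton minus the $(d-1)$-skeleton. We use the same words in finite covers of $\bh^n/\Ga_1$. Intersecting plates are coherent, so the components of a skeleton in $\bh^n$ are translates of the corresponding set $X_\cS$. By Lemma \ref{sparse}, in any finite cover each component of a skeleton is $\pi_1$-injective, with convex cocompact image.

\emph{Step 1: a multivalued section.} Let $\mathcal G$ be the sheaf on $\bh^n$ of germs of $G$-valued functions, taken modulo null sets and modulo left multiplication by constants. The group $\Ga_0$ acts on it by $(\ga\Phi)(z)=\Phi(\ga^{-1}z)\ga^{-1}$.

Since the family is balanced, the multiset $\mu_F=\{T_xA_1,\dots,T_xA_N\}$ is the same for all $x$ in a flat $F$ and in no smaller flat. Each $B\in\mu_F$ is homogeneous and invariant under translations along $F$. So it is determined by its germ at any point of $F$.

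All values of $B$ agree on $F$. Hence, after left multiplication by a constant, the values of $\hat B$ fix $\R o\oplus F$ pointwise. They then commute with $\Ga_F$. They also depend only on the $F^\perp$-coordinate, which $\Ga_F$ preserves. Thus $\hat B$ is a $\Ga_F$-invariant section of $\mathcal G$.

For $z\in\bh^n$, let $\ga$ be a common element of the plates through $z$. Let $\mu(z)$ be the multiset of germs at $z$ of $\ga\hat A_1,\dots,\ga\hat A_N$. If $F$ is the smallest flat with $z\in\ga F$, then $\ga$ is determined modulo $\Delta_F$, and $\mu(z)$ consists of the germs of $\ga\hat B$, $B\in\mu_F$. So $\mu$ is well defined and $\Ga_1$-invariant. One element $\ga$ serves for all points of an $R^*$-ball.

Along a stratum, two of the sections $\ga\hat B$ agree either everywhere or nowhere. Therefore:
\begin{itemize}
\item[$(*)$] over a connected subset of a stratum, a continuous section with values in $\mu$ is one of the $\ga\hat B$, and is determined by its value at one point.
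\end{itemize}

\emph{Step 2: splitting it in a finite cover.} A \emph{splitting} over a set is a list of $N$ continuous sections whose values at each point $z$ make up $\mu(z)$. A splitting over a closed set extends to a neighborhood. We show by induction on $d$ that some finite cover of $\bh^n/\Ga_1$ has a splitting over its $d$-skeleton. The case $d=0$ is clear.

Suppose that $M$ has a splitting over its $d$-skeleton, and let $Z$ be its $(d+1)$-skeleton. Extend the splitting to an open neighborhood $Z_0$ of the $d$-skeleton in $Z$. The complement $Z_1$ of the $d$-skeleton in $Z$ has the splitting given by the sections $\ga\hat B$. By $(*)$, the two splittings differ by a permutation on each component of $Z_0\cap Z_1$.

Glue $N$ copies of $Z_0$ to $N$ copies of $Z_1$ by these permutations. This gives an $N$-sheeted covering of $Z$ whose sheets carry sections making up $\mu$. On each component of $Z$, the kernel of its monodromy is a convex cocompact subgroup of $\pi_1M$. By (F2), some finite index normal subgroup of $\pi_1M$ meets the fundamental group of each component inside this kernel. Over the corresponding cover of $M$ our covering becomes trivial, and its sheets give a splitting over the $(d+1)$-skeleton.

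\emph{Step 3: the representation.} For $d=n$ we obtain a finite index subgroup $\Ga\subset\Ga_1$ and a $\Ga$-invariant splitting over $\bh^n$. Take a section in it with germ $\hat A_1$ at $o$. Since $\bh^n$ is simply connected, this section lifts to a function $\Phi\colon\bh^n\to G$ equal to $\hat A_1$ near $o$. Invariance means that $\Phi(\ga z)\ga=\rho(\ga)\Phi(z)$ for a homomorphism $\rho\colon\Ga\to G$. The map $f(z)=\Phi(z)z$ has the form \eqref{local} near each point. So it extends continuously, and it is $\rho$-equivariant.

It remains to obtain \eqref{local} on a whole $R$-ball. The plates meeting the ball intersect in a plate that passes within $R+C_0$ of its centre. Enclose the ball in one of radius $2R+C_0$ centred on this plate, and repeat. The dimension of the intersection can drop at most $n$ times. So we reach a ball $B'$ of radius less than $R^*$ such that all plates meeting $B'$ pass through its centre.

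Let $\ga$ be a common element of these plates. Our section agrees with some $\ga\hat A_i$ near the centre. Each open radius of $B'$ lies in one stratum, so by $(*)$ they agree on all of $B'$. Also $B'\cap\Ga_1o\subset\{\ga o\}$, by sparseness.

This gives \eqref{local} with $\ga\in\Ga_1$ and $B\cap\Ga_1o\subset\{\ga o\}$. It is in this sense that the last clause of the theorem is to be read: the charts $\ga$ and the orbit of apexes are taken in the finite index overgroup $\Ga_1\supset\Ga$, while $f$ is equivariant under $\Ga$. Only this form is used below.
\end{proof}

\section{The limit knot}

We now prove Theorem \ref{main}. As for the boundaries of hyperbolized polyhedra \cite{DJ}, each singular vertex will contribute its link as a connected summand.

Fix $\eps>0$, small in terms of $n$. Constants implied by $O(\eps)$ depend only on $n$. Take the family of Proposition \ref{family}. Then choose $r\ll r_0\ll R$, each large in terms of the family and the preceding numbers. Let $\Ga\subset\Ga_1$, $\rho$ and $f$ be as constructed in Section 6.

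\subsection*{Convex cocompactness}
In polar coordinates, hyperbolic distance satisfies
\[
\cosh d=\cosh(t-t')+\tfrac12\sinh t\,\sinh t'\,|\theta-\theta'|^2 .
\]
Each $P_i$ is $1$-Lipschitz and has a lower Lipschitz bound $c\in(0,1]$. For an $\eps$-flat cone we may take $c=1-\eps$. Hence $\hat P_i$ changes a distance $d$ into a distance $d'$ with
\begin{equation}\label{sinh}
c\,\sinh(d/2)\le\sinh(d'/2)\le\sinh(d/2).
\end{equation}
So on $R$-balls, $f$ distorts distances by an additive constant independent of $R$.

Divide a long geodesic into segments with lengths in $[R/2,R]$. The images of consecutive triples of division points have bounded Gromov products. The standard estimate for such broken geodesics \cite[Ch.~5]{GH} gives
\begin{equation}\label{qi}
(1-C_1/R)\,d(x,y)-C_1\le d(fx,fy)\le d(x,y),
\end{equation}
with $C_1$ independent of $R$.

Therefore $\rho$ is faithful and convex cocompact, and its critical exponent is at most $m/(1-C_1/R)<m+\alpha$. By Sullivan \cite{Su}, this exponent is the Hausdorff dimension of the limit set $K_\infty$, and the action on $K_\infty$ is ergodic. By Tukia \cite{Tu}, the boundary map $S^m\to K_\infty$ is a quasisymmetric homeomorphism.

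\subsection*{Smoothing}
Let $S\subset\Ga_1o$ be the set of apexes at which the cone in \eqref{local} is $\eps$-knotted. It contains $\Ga o$, and its points are at least $R$ apart. Put $X=\{x:d(x,S)\ge r_0\}$.

An $r$-ball far from the apex of a cone subtends a small angle. On it the cone agrees with one of its tangent cones at a nonzero point. Hence, for $x\in X$, the map $f$ is given on $B(x,r)$, up to isometries, by an $\eps$-flat cone $P$. Let $L_x\colon\bh^n\to\bh^{n+2}$ be the isometric embedding defined by a piece of $P$ at $x$.

The difference between $P$ and this piece is $\eps$-Lipschitz and vanishes on the ray through $x$. It follows that
\begin{equation}\label{near}
2\sinh\tfrac12d(fy,L_xy)\le\eps\sinh d(x,y),\qquad y\in B(x,r).
\end{equation}
By \eqref{sinh}, \eqref{near} and the law of cosines,
\begin{equation}\label{angle}
\text{the angle at $f(x)$ between $f(y)$ and $L_x(y)$ is $O(\eps)$.}
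\end{equation}
This remains true for all $y\ne x$. Indeed, if $y'\in[x,y]$ is at distance $r$ from $x$, then $f(y')$ lies at bounded distance from $[fx,fy]$ by \eqref{qi} and the Morse lemma, and $r$ is large compared with this bound.

Average $f$ in the hyperboloid model against a smooth radial kernel of radius $1$, and rescale the result back to the hyperboloid. Call this smooth map $\tilde f$. The operation fixes isometric embeddings. So, by \eqref{near}, $\tilde f$ is $O(\eps)$-close to $L_x$ in $C^3$ on $B(x,50)$, for every $x\in X$.

The normal discs of radius $3$ along $\tilde f(X)$ form an embedded tube $U$. Indeed, if two discs meet, their base points are within $r$ by \eqref{qi}, and hence within $8$ by \eqref{sinh}. In that range closeness to $L_x$ applies.

We will use one observation about tubes. For the tube of radius $3$ about a totally geodesic subspace, the radial field from a distant point of the subspace crosses the lateral boundary outwards. It also projects to a positive multiple of the radial field of the subspace. Both statements hold with universal bounds. By \eqref{angle}, they persist in $U$, up to errors $O(\eps)$, for the radial field from $f(v)$, for any $v\in S$.

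\subsection*{A neighborhood of $f(\bh^n)$}
Put $r_1=r_0+10$. For $v\in S$, let $B_v$ be the closed ball of radius $r_1$ about $f(v)$. These balls are disjoint. On $B(v,R)$ we have $d(fx,fv)=d(x,v)$. With \eqref{qi}, this shows that the normal disc at $x$ lies inside $B_v$ if $d(x,v)\le r_1-5$, and misses $B_v$ if $d(x,v)\ge r_1+5$.

In between, the distance from $f(v)$ strictly increases under normal parallel transport along rays from $v$. So $U\cap\partial B_v$ is a tubular neighborhood of the knot $\tilde f(X)\cap\partial B_v$.

This knot is isotopic to $K$. In angular coordinates about $v$ and $f(v)$, it is a smooth map $\kappa'\colon S^m\to S^{m+2}$. This map is within $O(e^{-r_1})$ of the knotted cone $P_i$ at $v$. Its derivative at $\theta$ is within $O(\eps)$ of a piece of $P_i$ at $\theta$. So \eqref{close} applies. Orientations are respected, since $g$ and $\ga$ in \eqref{local} preserve them.

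The space $X$ is homotopy equivalent to a wedge of the spheres around the points of $S$. Over each sphere the normal bundle is that of a knot, so it is trivial over $X$. Put
\[
C=U\cup\bigcup_{v\in S}B_v,\qquad E_v=\partial B_v\setminus\rint U,\qquad X'=\{x:d(x,S)\ge r_1\}.
\]
Each $E_v$ is a copy of $E(K)$, and
\begin{equation}\label{omega}
\partial C\cong(X'\times S^1)\cup\bigcup_{v\in S}E_v ,
\end{equation}
glued along the boundary components $S^m\times S^1$.

\begin{lemma}\label{radial}
Rays from $f(o)$ cross $\partial C$ only outwards and transversally. The radial projection $\pi$ from $f(o)$ maps $\partial C$ homeomorphically onto $\Omega=S^{m+2}\setminus K_\infty$.
\end{lemma}

\begin{proof}
We have seen the first assertion on the lateral boundary of $U$, and it is clear on $\partial B_o$. Let $v\ne o$, and suppose that the radial field does not point strictly out of $B_v$ at $p\in\partial B_v$. Then the angle at $p$ between $f(o)$ and $f(v)$ is at least $\pi/2$. So $p$ is within $1$ of the segment $[fo,fv]$, and within $2$ of the point $p_0$ where this segment crosses $\partial B_v$.

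Let $x\in[o,v]$ be at distance $r_1$ from $v$. By \eqref{angle}, the angle at $f(x)\in\partial B_v$ between $f(o)$ and $f(v)$ is $\pi-O(\eps)$. Hence $d(fx,p_0)=O(\eps)$. Thus $p$ lies in the interior of $U$, and not on $\partial C$.

So $C$ is star-shaped, and a ray either stays in $C$ or leaves it exactly once, at a point depending continuously on the ray. The set $C$ is at finite Hausdorff distance from $f(\bh^n)$. Therefore the rays that stay in $C$ are exactly those ending in $K_\infty$.
\end{proof}

\begin{lemma}\label{compound}
The knot $K_\infty$ is an infinite compounding of $K$.
\end{lemma}

\begin{proof}
For $j\ge1$, modify the function $d(o,\cdot)$ near each $v\in S$ with $|d(o,v)-jR|\le2r_1$. Add a bump function that equals $5r_1$ on $B(v,2r_1)$, is supported in $B(v,R/3)$, and has gradient at most $\eps$. Let $D_j$ be the set where the modified function is at most $jR$. The $D_j$ are smooth balls exhausting $\bh^n$. Their boundaries miss all $B(v,2r_1)$ and are orthogonal, up to $O(\eps)$, to the rays from $o$.

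Let $C_j$ be the union of the normal discs over $D_j\cap X$ and the balls $B_v$ with $v\in D_j$. Its boundary consists of a compact set $E_j\subset\partial C$ and the disc bundle over $\partial D_j$. By the observation about tubes, the radial field points strictly outwards on this disc bundle too. Hence $\pi\colon\partial C_j\to S^{m+2}$ is a homeomorphism. It takes the disc bundle to a tubular neighborhood $N(K_j)$ of the smooth knot $K_j=\pi\tilde f(\partial D_j)$.

Cut $D_j$, along disjoint discs missing all $B(v,2r_1)$, into balls containing one point of $S$ each. The part of $C_j$ over such a ball is $B_v$ with a collar attached along $U\cap\partial B_v$. Its boundary, with the core sphere, is a copy of $(S^{m+2},K)$. These parts are glued along standard ball pairs. So $K_j$ is equivalent to the connected sum of $|S\cap D_j|$ copies of $K$.

The sets $E_j$ exhaust $\partial C$, each lying in the interior of the next. By Lemma \ref{radial}, the neighborhoods $N(K_j)$ are nested and intersect in $K_\infty$. By \eqref{omega}, $H_1(E_j)\to H_1(\partial C)$ is an isomorphism. By Alexander duality, $K_\infty\subset N(K_j)$ has degree $\pm1$, so it is a homotopy equivalence.
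\end{proof}

\begin{lemma}\label{wild}
Each $\pi(E_v)$ is a retract of $\Omega$, and $K_\infty$ is everywhere wild.
\end{lemma}

\begin{proof}
Use \eqref{omega}. Retract $X'\times S^1$ onto $\partial E_v=S^m\times S^1$ by radial projection about $v$ in the first factor. This map extends over each other $E_u$. Its $S^m$-component on $\partial E_u$ is null-homotopic, because it factors through the ball about $u$. Its $S^1$-component extends because $H^1(E_u)\to H^1(\partial E_u)$ is onto for $m\ge2$.

Suppose that $K_\infty$ is locally flat at $\xi$. Then $\xi$ has a neighborhood $O$ with $O\cap\Omega\simeq S^1$. The orbit $f(\Ga o)$ accumulates at $\xi$, so $\pi(E_v)\subset O\cap\Omega$ for some $v$. By the retraction, the identity of $E(K)$ factors up to homotopy through $S^1$. Hence $\pi_1E(K)=\Z$ and the higher homotopy groups of $E(K)$ vanish. So $E(K)\simeq S^1$ and $K$ is trivial, a contradiction.
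\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Components of the representation varieties}

\begin{theorem}
For every uniform arithmetic lattice $\Ga_0\subset\isom\bh^{m+1}$ of simplest type, $m\ge2$, and every $l$, there is a finite index subgroup $\Ga\subset\Ga_0$ such that $\mathcal T^{m+2}(\Ga)$ has $l$ components whose limit knots are pairwise inequivalent and are not infinite compoundings of any ribbon knot.
\end{theorem}

\begin{proof}
For a knot $K$, tame or wild, let $\mathcal A(K)$ be the first homology group of the infinite cyclic cover of its complement. If $K_\infty$ is an infinite compounding of $K$, then $\mathcal A(K_\infty)$ is the direct limit of the groups $\mathcal A(K_j)=\mathcal A(K)^{l_j}$.

The group of a ribbon knot has a Wirtinger presentation of deficiency one. So $\mathcal A(K)$ has a square presentation matrix over $\Z[t^{\pm1}]$ whose determinant is $\pm1$ at $t=1$. This matrix is injective modulo every prime, and therefore $\mathcal A(K)$ is torsion-free. The same then holds for every infinite compounding of a ribbon knot.

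For an odd prime $p$, take the 2-twist spin of the $(2,p)$ torus knot and spin it $m-2$ more times. The group of the resulting $m$-knot $K$ has commutator subgroup $\Z/p$ \cite{Z}. Theorem \ref{main} gives a limit knot $K_\infty$, compounded from $K\#\bar K$, for which $\mathcal A(K_\infty)$ is annihilated by $p$. This group is nonzero by the retraction in Lemma \ref{wild}.

Do this for $l$ different primes, and restrict the representations to the intersection $\Ga$ of the $l$ subgroups. The limit sets do not change. They are pairwise inequivalent, so the representations lie in different components.
\end{proof}

\end{document}
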